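\documentclass[12pt,oneside]{amsart}
\usepackage[hmargin=2.3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{introtheorem}[1]{\par\medskip\noindent\textbf{Theorem #1.}\itshape}{\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

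\title{The Morin and fold numbers of real projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Morin number of an $n$-manifold is the least $l$ for which it has a map to $\R^{n+l}$ of corank at most one. Suppose that $n$ is an odd multiple of $2^p$, $p\geq1$, with no two adjacent binary digits equal to $1$. Feh\'er and Matszangosz proved that the Morin number of $\RP^n$ is at least $n/2-2^{p-1}$. We determine this number, and the fold number, exactly for all large $p$. The defect $2^{p-1}$ is replaced by an explicit function of size about $p$. For arbitrary $n$, we show that one obstruction in complex K-theory decides the existence of Morin and fold maps, up to a bounded shift of the dimensions.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How small can $l\geq0$ be if $\RP^n$ is to admit a smooth map to $\R^{n+l}$ with only mild singularities? We consider two versions of this question. A \emph{Morin map} has corank at most one everywhere, so it avoids the closure of $\Si^2$. A \emph{fold map} is a Morin map whose second intrinsic derivative is non-zero at each singular point, so it avoids the closure of the cusp singularity $A_2$. Following Feh\'er and Matszangosz \cite{FM}, we call the least possible $l$ the \emph{Morin number} $\alpha(\RP^n,\Si^2)$, respectively the \emph{fold number} $\alpha(\RP^n,A_2)$. By general position, both are at most $n/2$.

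The known lower bounds come from Stiefel-Whitney classes. They were found by Terpai \cite{Ter} for fold maps and in \cite{FM} for Morin maps. Write $\nu$ for the $2$-adic valuation. The main theorem of \cite{FM} concerns even $n$ with no two adjacent binary digits equal to $1$. With $p=\nu(n)$, it says that the $\Si^2$-locus of a generic map of codimension $n/2-2^{p-1}-1$ has odd Euler characteristic. Hence
\begin{equation}\label{eq:FM}
\alpha(\RP^n,\Si^2)\geq n/2-2^{p-1}.
\end{equation}
It is also shown in \cite{FM} that Stiefel-Whitney classes give nothing better. For $n=2^p$, for instance, this leaves the whole range from $0$ to about $n/2$ open. Our first result is the optimal form of \eqref{eq:FM} for large $p$. Let
\[ i(p)=\min\{i\geq1: i+\nu(i)\geq p\},\qquad\text{so that}\quad p-\log_2p\leq i(p)\leq p.\]

\begin{introtheorem}{\ref{thm:exact}}
Suppose that $n$ has no two adjacent binary digits equal to $1$, and that $p=\nu(n)\geq3$. Then
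\[\alpha(\RP^n,\Si^2)\geq n/2-i(p)-2,\qquad \alpha(\RP^n,A_2)\geq n/2-i(p)-1.\]
There is an absolute constant $p_0$ such that both are equalities for $p\geq p_0$.
\end{introtheorem}

Our second result has no hypothesis on the digits of $n$. Put
\begin{equation}\label{eq:beta}
\beta(n)=\max\Big\{k\geq0:\ k+\nu\binom{n+k-1}{k}\leq \frac n2\Big\}.
\end{equation}

\begin{introtheorem}{\ref{thm:all}}
There is an absolute constant $C$ such that for every $n$
\[\beta(n)-2\leq\alpha(\RP^n,\Si^2)\leq\beta(n+C)+2C.\]
The lower bound is attained for all multiples $n$ of $8$ outside a set of density zero. The same statements hold for $\alpha(\RP^n,A_2)-1$.
\end{introtheorem}

In particular the Morin number always exceeds $n/2-\log_2n-4$. We have not computed $p_0$ or $C$, and we do not determine the two numbers exactly for every $n$.

The lower bounds are a short calculation in K-theory. They have the same shape as Atiyah's non-immersion criterion \cite{At}. K-theory was also applied to singular maps of negative codimension by Kalm\'ar and Terpai \cite{KT}, and to spaces of matrices of large rank, see e.g.\ \cite{Ca}.

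Most of the paper is devoted to the existence of the maps. The complete obstruction is an Euler class in stable cohomotopy. We show that it has high Adams filtration, so that it is detected by real K-theory and its Adams operations. There we show that it vanishes. This general strategy goes back to Mahowald; compare \cite{Mah}, \cite{DGM} and \cite{St}. The main new step is the filtration estimate. It is a version, for Euler classes of plane bundles, of Kummer's theorem that $\nu\binom{j+k}{k}$ counts the carries in the binary addition of $j$ and $k$.

\subsection{Structure of the paper}
In Section \ref{sec:euler} we reduce the problem to an Euler class. In Section \ref{sec:K} we prove the lower bounds. In Section \ref{sec:filt} we estimate the Adams filtration of the Euler class, and in Section \ref{sec:local} we prove that it vanishes. The two theorems are deduced in Section \ref{sec:final}.

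\section{Morin maps, fold maps and an Euler class}\label{sec:euler}

\subsection{Homomorphisms of corank one}
Let $L$ be the tautological line bundle of $\RP^n$, so that $T\RP^n\oplus\R\cong(n+1)L$. Consider the following condition.
\begin{itemize}
\item[$(*_b)$] There is a homomorphism $(n+1)L\to\R^b$ over $\RP^n$ whose kernel has dimension at most one at every point.
\end{itemize}

\begin{proposition}\label{prop:formal}
Let $b=n+l+1$. If $\RP^n$ has a Morin map to $\R^{n+l}$ or a fold map to $\R^{n+l+1}$, then $(*_b)$ holds. If $l\geq1$ and $(*_b)$ holds, then both maps exist.
\end{proposition}
\begin{proof}
For a Morin map $f$ take $df\oplus\mathrm{id}_\R$. For a fold map we use a construction of Cs\'epai, Sz\H ucs and Terpai \cite{CST}. The second intrinsic derivative is a nowhere zero section of $\operatorname{coker}df$ over the singular set. Lift it and extend it to $s:\RP^n\to\R^b$. Then $(df,s)$ has corank at most one.

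Conversely, let $(A,s):T\RP^n\oplus\R\to\R^b$ have corank at most one. Wherever $A$ is singular, $s\notin\operatorname{im}A$. So the $2$-jets $v\mapsto Av+|v|^2s$ form a formal fold map. As $b>n+1$, we may perturb $s$ to be nowhere zero, and the bundle $\R^b/s$ is then trivial. The induced map $T\RP^n\to\R^b/s$ is a formal Morin map. In positive codimension, a formal Morin or fold map yields a genuine one, by the h-principles of Feit \cite{Fe} and du Plessis \cite{dP}; see also \cite{An}.
\end{proof}

\subsection{The cohomotopy Euler class}
For a virtual bundle $V$ over a finite complex $Y$, let $\Gamma(Y;V)$ be the spectrum of sections of the fibrewise sphere $S^V$. For a spectrum $R$ put $R^V(Y)=\pi_0(R\wedge\Gamma(Y;V))$. We write $\pi^V(Y)$ if $R$ is the sphere spectrum $S$. A vector bundle has an Euler class $\eu(V)\in\pi^V(Y)$, and these classes are multiplicative. Pullbacks are omitted from the notation.

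Let $G=\Gr_2(\R^{n+1})$, with tautological bundle $\ga$. On $\RP^n\times G$ put
\[\si=\det\ga,\qquad \xi=L\otimes\ga,\qquad x=\eu(L),\qquad u=\eu(\ga),\qquad z=\eu(\xi).\]

\begin{proposition}\label{prop:euler}
Let $b=n+l+1$, with $l\geq1$ and $n\leq3l+4$. If $z^b=0$, then $(*_b)$ holds.
\end{proposition}
\begin{proof}
Let $W=\Hom(\R^{n+1},\R^b)$, of dimension $w$, and let $\Si\subset W$ be the set of maps of corank at least two. We need a section of a bundle with fibre $W\setminus\Si$. This fibre is $(2l+2)$-connected and $n\leq4l+5$. So the only obstruction is the stable Euler class \cite[Section 3]{KW}. It is the class of the zero section in the bundle of spectra with fibre $\Si^\infty W/(W\setminus\Si)$, where the quotient is a homotopy cofibre.

Restriction of linear maps to planes gives a map of fibres
\[\Si^\infty W/(W\setminus\Si)\to\Gamma(G;b\ga),\]
which carries the obstruction to $z^b$. Let $\tilde\Si=\{(A,P)\in W\times G: A|_P=0\}$, a vector bundle over $G$. By Alexander duality and the Thom isomorphism, the induced map on $H_i$ is the pullback $H_c^{w-i}(\Si)\to H_c^{w-i}(\tilde\Si)$. The proper map $\tilde\Si\to\Si$ is a homeomorphism away from corank at least three, and its exceptional set has dimension at most $w-(3l+7)$. So the pullback is bijective for $i\leq3l+5$. Hence the map of fibres is $(3l+5)$-connected, and it is injective on homotopy classes of sections over $\RP^n$.
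\end{proof}

\section{Obstructions from K-theory}\label{sec:K}

\begin{lemma}\label{lem:beta}
The following are equivalent:
\begin{enumerate}
\item $(1+H)^B=0$ in $\Z[H]/\big(2^{\lfloor n/2\rfloor+1},(1-H)^n\big)$;
\item $k+\nu\binom Bk>n/2$ for all $k>B-n$;
\item $B\geq n+\beta(n)$.
\end{enumerate}
Moreover $n+\beta(n)$ is non-decreasing, $n/2-\log_2n-2<\beta(n)\leq n/2$, and $\beta(n)$ is even if $n$ is even.
\end{lemma}
\begin{proof}
Put $t=1-H$. Expanding $(2-t)^B$ shows that (1) and (2) are equivalent. An element of the ring is zero if and only if its product with every power of $2-t$ has vanishing coefficient of $t^{n-1}$. This gives the equivalence with (3).

Monotonicity follows from (1). The estimate follows from $\nu\binom ak\leq\log_2a$. Finally,
\begin{equation}\label{eq:step}
\nu\binom{n+k}{k+1}=\nu\binom{n+k-1}{k}+\nu(n+k)-\nu(k+1).
\end{equation}
So for even $n$, if an odd $k$ satisfies the inequality in \eqref{eq:beta}, then so does $k+1$.
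\end{proof}

\begin{theorem}\label{thm:lower}
For all $n$ we have $\alpha(\RP^n,\Si^2)\geq\beta(n)-2$ and $\alpha(\RP^n,A_2)\geq\beta(n)-1$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:formal} it suffices to show that $(*_b)$ implies $b+1\geq n+\beta(n)$. The oriented planes in $\R^{n+1}$ form the quadric $Q\subset\CP^n$, on which $\ga$ becomes the tautological complex line bundle $H$. By $(*_b)$, the bundle $b(L\otimes H)$ over $\RP^n\times Q$ has a nowhere zero section. Thus $(1-LH)^b=0$ in complex K-theory.

Let $f=\lfloor n/2\rfloor$. By \cite{Ad62}, $L\mapsto-1$ defines a ring homomorphism $K(\RP^n)\to\Z/2^{f+1}$. Since $Q$ has only even cells, the K\"unneth formula gives $(1+H)^b\in2^{f+1}K(Q)$. Pushing forward to $\CP^n$, we find that $(1-H)(1+H)^{b+1}$ is divisible by $2^{f+1}$ in $\Z[H]/(1-H)^{n+1}$. Now apply Lemma \ref{lem:beta}.
\end{proof}

\begin{example}\label{ex:family}
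Let $n$ have no two adjacent binary digits equal to $1$, and let $p=\nu(n)\geq3$. For $1\leq i\leq p$, adding $n/2-i$ to $n-1$ produces carries exactly in the positions $\nu(i),\dots,p-1$. Adding $n/2$ to $n-1$ produces one carry. Therefore
\[\beta(n)=n/2-i(p).\]
For instance $\beta(64)=28$, so there is no Morin map $\RP^{64}\to\R^{89}$. Here \eqref{eq:FM} does not even exclude the target $\R^{64}$.
\end{example}

\section{The Adams filtration of the Euler class}\label{sec:filt}

In this section and the next, $n$ is divisible by $8$, and
\[n=2d,\qquad e=3d-1-b.\]
Thus $\dim(\RP^n\times G)=2b+2e$ and $b-n=d-e-1$. Let $I$ be the fibre of $S\to H\F_2$. A class has \emph{filtration at least $s$} if it lifts to the smash power $I^s$, or equivalently if it vanishes in $S/I^s$. Filtrations add under products.

\begin{theorem}\label{thm:filt}
For every $0<\varepsilon<1/10$ there are constants $C_0,e_0$ with the following property. Suppose that $e\geq e_0$, that $2^e\leq8n$, and that one of the following holds:
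\begin{itemize}
\item[(a)] $k+\nu\binom bk\geq d+C_0$ for all $k\geq b-n$;
\item[(b)] $\nu\binom bk\geq e-\sqrt e$ for $d-e\leq k<d$, and $\binom bk$ is even for $d\leq k\leq d+e+1$.
\end{itemize}
Then $z^b$ has filtration at least $e-3D$, where $D=\lfloor\varepsilon e\rfloor$.
\end{theorem}

Throughout the proof, $e$ is large in terms of $\varepsilon$, and $2^e\leq 8n$.

\subsection{Powers of two and orientations}
Write $\tau:I^{s+1}\to I^s$ for the maps of the Adams tower. We use the vanishing line of Adams \cite{Ad66} in the following form.
\begin{itemize}
\item[(V)] There is a constant $C_V$ with this property. Let $Z$ be a finite $2$-torsion spectrum with cells in dimensions $\geq-w$, and suppose that its cohomology is $Sq^1$-acyclic. Then $\tau:\pi_0(I^{s+1}\wedge Z)\to\pi_0(I^s\wedge Z)$ is zero for $s\geq w/2+C_V$.
\end{itemize}
Indeed, the $E_2$-term vanishes in this range. So the image of $\tau$ is infinitely $\tau$-divisible, and it is zero by convergence.

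The next lemma is a filtered variant of a theorem of Landweber \cite{La}.

\begin{lemma}\label{lem:convert}
There is an integer $C_1$ such that for all $i\geq0$ we have $2^{i+C_1}x=x^{2i+1}v_i$, where $v_i$ is a twisted class on $\RP^n$ of filtration at least $i$.
\end{lemma}
\begin{proof}
Let $[L]\in\pi^0(\RP^{n+2i+1})$ be the transfer of $1$ along the double cover. Then $[L]x=0$, and $2-[L]$ is a reduced class. Apply (V) to the dual of the reduced spectrum of $\RP^{2i}$. For a suitable $C_1$, it shows that $2^{i+C_1-1}(2-[L])$ comes from a class of filtration at least $i$ on $\RP^{n+2i+1}/\RP^{2i}$. This quotient is the Thom space of $(2i+1)L$ over $\RP^n$. Restrict to the zero section and multiply by $x$.
\end{proof}

The spectrum $S/I^s$ is a partial totalization of the cosimplicial ring $H\F_2^{\wedge(\bullet+1)}$, see \cite[Proposition 2.14]{MNN}. So it is a connective $E_\infty$-ring, with $\pi_0=\Z/2^s$. For $1\leq s\leq e$, let $R_s$ be its Postnikov truncation to degrees $\leq2e+1$, and put $N=e(2e+2)$. We need two facts.
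\begin{itemize}
\item If $\dim Y-\operatorname{rank}V\leq2e+1$, then a class in $\pi^V(Y)$ has filtration at least $s$ if and only if it vanishes in $R_s^V(Y)$.
\item If a class $\delta$ in $R_s$-cohomology vanishes in mod $2$ cohomology, then $\delta^N=0$. Indeed, $\delta^s$ vanishes in $\Z/2^s$-cohomology, and the Postnikov filtration is multiplicative.
\end{itemize}

\begin{lemma}\label{lem:orient}
If $K\geq s+D$, then $2^K\zeta$ is $R_s$-orientable for each universal real vector bundle $\zeta$.
\end{lemma}
\begin{proof}
Since $R_s$ is truncated, it suffices to work over the $(2e+2)$-skeleton. There the complex bundle $2^D\zeta$ has trivial Stiefel-Whitney classes. So its mod $2$ Thom class $\theta$ lies in the $E_2$-term of the Adams spectral sequence for cohomotopy. The swap of two copies of a complex bundle is isotopic to the identity. Hence the Leibniz rule shows, inductively, that the Thom class $\theta^{2^i}$ of $2^{D+i}\zeta$ survives to $E_{i+2}$. This means that it lifts to $S/I^{i+2}$, and any lift is an orientation.
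\end{proof}

\subsection{Expanding monomials}
Let $F=\mathbb P(\ga)$ be the manifold of ordered pairs of orthogonal lines in $\R^{n+1}$. On $F$ we have $\ga=\la_1\oplus\la_2$, and an involution $\iota$ swaps the two lines. Put $u_i=\eu(\la_i)$ and $z_i=\eu(L\otimes\la_i)$.

Let $\tr$ be the Becker-Gottlieb transfer of the circle bundle $\RP^n\times F\to\RP^n\times G$. It is linear over the base, it satisfies $\tr\circ\iota^*=\tr$, and
\begin{equation}\label{eq:coset}
\tr(f)\tr(g)=\tr\big(f\cdot(g+\iota^*g)\big).
\end{equation}
To see this, note that the vertical tangent bundle is $\si$, and that $F\times_GF\to F$ is the fibrewise suspension of the sphere bundle $S(\si)$. By additivity of the transfer \cite[IV.2]{LMS}, the pullback of $\tr(g)$ differs from $g+\iota^*g$ by a transfer from $S(\si)$. That difference is annihilated by $\eu(\si)$. But $\tr$ is multiplication by $\eu(\si)$ followed by the Gysin map, so \eqref{eq:coset} follows.

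A \emph{triple} $M=(k,j,t)$ consists of non-negative integers with sum $b$. Its \emph{weight} is $\wt M=\nu\big(b!/(k!\,j!\,t!)\big)$. The \emph{monomials} are the cohomotopy classes
\[\mu_M=x^{2k}u^jz^t\ \text{ on }\RP^n\times G,\qquad
\mu_{M,M'}=x^{k+k'}u_1^ju_2^{j'}z_1^tz_2^{t'}\ \text{ on }\RP^n\times F.\]
For $\mu_M$ we set $M'=M$. The \emph{weight} of a monomial is $\max(\wt M,\wt M')$, and its \emph{size} is $\max(t,t')$. The monomial $z^b$ has weight zero.

\begin{lemma}\label{lem:expand}
Let $q=2^K$ with $K\geq s+D$. In $R_s$-cohomology, each monomial $\mu$ is a sum of terms of the forms
\[\text{\rm(i) }\ 2^ag\mu',\qquad\text{\rm(ii) }\ 2^a\tr(g\mu'),\qquad\text{\rm(iii) }\ 2^ag\tr(g_0)\mu'.\]
Here $\mu'$ is a monomial of size less than $Nq$, $g$ is a twisted class, and $a\geq0$. In {\rm(i)} and {\rm(ii)} we have $a\geq\wt\mu'-\wt\mu$. In {\rm(iii)} we have $a\geq\wt\mu'-\wt\mu-1$, the monomial $\mu'$ lives on $\RP^n\times G$, and $g_0$ is pulled back from $R_s^0(F/\iota)$.
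\end{lemma}
\begin{proof}
Fix orientations of the $q$-fold multiples of the universal line bundle and plane bundle. They turn the $q$-th powers of $x,u,z,u_i,z_i$ into untwisted classes $X,U,Z,U_i,Z_i$ of even degree. Put
\[W=X^2+U+X\tr(U_1),\qquad W_i=X+U_i.\]
Both $Z-W$ and $Z_i-W_i$ vanish in mod $2$ cohomology, so their $N$-th powers are zero. Write $t=qm+t_0$ with $0\leq t_0<q$. Expand $(W+(Z-W))^m$, omit the terms that vanish, and multiply out. This gives integers $n_{t_1}$ with
\begin{equation}\label{eq:taylor}
Z^m=\sum_{t_1<N}n_{t_1}\binom m{t_1}Z^{t_1}W^{m-t_1},
\end{equation}
and likewise for $Z_i$.

If $k_1+j_1+t_1=m$, then the triple $M_1=(k+qk_1,j+qj_1,qt_1+t_0)$ satisfies
\begin{equation}\label{eq:weight}
\wt M_1\leq\wt M+\nu\Big(\frac{m!}{k_1!\,j_1!\,t_1!}\Big).
\end{equation}
Indeed, the multinomial coefficient of $M_1$ divides that of $(k,j,qk_1,qj_1,qt_1+t_0)$. By Kummer's theorem, the right hand side is the valuation of the latter. For $\mu_{M,M'}$ the lemma follows by applying \eqref{eq:taylor} and \eqref{eq:weight} to both factors.

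For $\mu_M$ we still have to expand a power $W^r$. On $F$ we have $U=\omega U_1U_2$, where the unit $\omega$ is the ratio of two orientations of $q\ga$. Both orientations descend to $F/\iota$. For the first this is clear. For the product orientation, let $\chi$ be the line bundle of the double cover $F\to F/\iota$. The multiplicative transfer of the $E_\infty$-ring $R_s$ carries the orientation of $q\la_1-q$ to one of $q\ga-q(1+\chi)$, and we multiply this by the orientation of $q\chi$. Thus $\omega$ is pulled back from $F/\iota$.

Put $P_r(A)=\sum_{i\geq1}\binom riA^{r-i}X^i(U_1+U_2)^{i-1}$. By \eqref{eq:coset} and the binomial theorem,
\begin{align*}
W^r&=(X^2+U)^r+\tr\big(U_1P_r(X^2+\omega U_1U_2)\big)\\
&=(X^2+U)^r+\sum_h\binom rh\tr\big((\omega-1)^h(U_1U_2)^h\,U_1P_{r-h}(X^2+U_1U_2)\big).
\end{align*}
Let $r'=r-h$. The polynomial $f=U_1P_{r'}(X^2+U_1U_2)$ has symmetrization
\[f+\iota^*f=(X+U_1)^{r'}(X+U_2)^{r'}-(X^2+U_1U_2)^{r'}.\]
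Since $\tr\circ\iota^*=\tr$, we may replace $f$ by any integral polynomial with the same symmetrization. We choose
\[\sum_{k_1<k_2}\binom{r'}{k_1}\binom{r'}{k_2}X^{k_1+k_2}U_1^{r'-k_1}U_2^{r'-k_2}
+\sum_{k_1}\frac12\binom{r'}{k_1}\Big(\binom{r'}{k_1}-1\Big)X^{2k_1}(U_1U_2)^{r'-k_1}.\]
Now $(X^2+U)^r$ gives terms (i), the first sum gives terms (ii), and the second sum gives terms (iii). The bounds on $a$ follow from \eqref{eq:taylor} and \eqref{eq:weight}, because $\binom rh\binom{r-h}{k_i}$ is divisible by $\binom r{k_i}$.
\end{proof}

\begin{lemma}\label{lem:top}
We have $2x^n=0$ and $2u_i^n=0$. If $M=(d,j,t)$ with $t\leq n/4$, then $\tr(g_0)\mu_M=0$ for every $g_0$ pulled back from $F/\iota$.
\end{lemma}
\begin{proof}
By Atiyah duality, $\Gamma(\RP^n;nL)$ is the Thom spectrum $(\RP^n)^{1-L}$. This is the cofibre of the transfer $\RP^{n-1}_+\to S$, and $x^n$ is its bottom cell. Therefore $[\chi]x^n=0$ on $\RP^n\times Y$ whenever $\chi$ is a double cover of a complex $Y$ of dimension less than $n$. The trivial cover gives the first claim.

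For the second, $\tr(g_0)\mu_M$ is the transfer from $\RP^n\times F/\iota$ of $g_0[\chi]x^nu^jz^t$. Multiplication by $u^j$ factors through restriction to the part $Y$ of $F/\iota$ over $\Gr_2(\R^{n+1-j})$. Since $\dim Y=2e+2t+1<n$, the product is zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:filt}}
Put $s=e-3D$ and $K_i=e-iD$ for $1\leq i\leq e/D$. A monomial is of \emph{stage $i$} if its size is less than $N2^{K_i}$. There are at most $2/\varepsilon$ stages, and all these sizes are at most $n/4$. Put $C_2=C_1+1$ and choose $C_0>(2/\varepsilon+1)C_2$.

Let $\mu\neq0$ be a monomial of stage $i$. By symmetry assume $k\leq k'$. We have $x^{n+1}=u_1^{n+1}=u_2^{n+1}=u^n=0$. So $k+k'\leq n$, and $j,j'\leq n$ are not both equal to $n$. In particular $0<k\leq d$. We claim that one of the following holds:
\begin{enumerate}
\item $\wt\mu+K_i\geq e-\sqrt e-\log_2N$;
\item $k+\wt\mu\geq d+C_0$;
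\item $\wt\mu\geq1$, and either $k=k'=d$ or $j=n$.
\end{enumerate}
To prove this, note that $\nu\binom bk\leq\wt M$. Moreover, for $k\leq k_1\leq k+t$,
\[\nu\binom b{k_1}\leq\wt M+\nu\binom t{k_1-k}\leq\wt M+K_i+\log_2N.\]
Assume (a). If $k\geq b-n$, we get (2). Otherwise $k_1=b-n$ gives (1).

Assume (b). If $k<d$ and $j<n$, then $k_1=\max(k,d-e)$ gives (1), and the same applies to $M'$. If $k=d$, we get (3). The remaining case is $j=n$ and $k'\geq d$. Here the factor $x^{k+k'}u_1^nz_1^t$ of $\mu$ is pulled back from $\RP^n\times\RP^n$ and has degree $b+k'$. As it is non-zero, $k'\leq2n-b=d+e+1$. So $\binom b{k'}$ is even, and we get (3).

We now prove the following statement by descending induction on $i$.

\smallskip\noindent
\emph{If $\mu$ has stage $i$, and $a\geq1$, $r\geq0$ satisfy $a+r\geq\wt\mu-iC_2$, then $2^ax^{2r}\mu$ has filtration at least $s-r$.}
\smallskip

We may assume $\mu\neq0$, so that $x$ divides $\mu$. If $a\geq C_2$, Lemma \ref{lem:convert} gives
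\[2^ax^{2r}\mu=v_{a-C_2}\cdot2x^{2(r+a-C_2)}\mu.\]
If $a<C_2$, the class is a multiple of $2x^{2r}\mu$. So it suffices to treat $2x^{2r}\mu$ when $r\geq\wt\mu-(i+1)C_2$. We may also assume $r<s$.

In case (2) the exponent of $x$ exceeds $n$, and the class is zero. In case (3) it is zero by Lemma \ref{lem:top}. In case (1), since $e$ is large,
\[0<s-r\leq K_i-3D+\sqrt e+\log_2N+C_0\leq K_{i+1}-D.\]
Hence stage $i+1$ exists, and Lemma \ref{lem:expand} expands $\mu$ in $R_{s-r}$-cohomology with $K=K_{i+1}$. Thus $2x^{2r}\mu$ is a sum of multiples, and transfers of multiples, of classes $2^{a'+1}x^{2r}\mu'$. Here $\mu'$ has stage $i+1$, and $a'+1+r\geq\wt\mu'-(i+1)C_2$. By induction these classes vanish in $R_{s-r}$-cohomology. So does $2x^{2r}\mu$, which proves the statement.

Finally, expand $z^b$ in $R_s$-cohomology with $K=K_1$. In cases (1) and (2) the monomial $\mu'$ has weight at least $2$, so its term has $a\geq1$. In case (3) the terms (i) and (ii) have $a\geq1$, and the terms (iii) vanish by Lemma \ref{lem:top}. The statement with $i=1$ and $r=0$ shows that all terms with $a\geq1$ vanish. So $z^b$ is zero in $R_s$-cohomology. \qed

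\section{Vanishing of the Euler class}\label{sec:local}

\subsection{Small Thom spectra}
Let $c$ run through the positive multiples of $8$, and put $G_c=\Gr_2(\R^{c+1})$. Let $X_c=X_c(b)$ be the Thom spectrum over $\RP^{c-1}\times G_c$ of
\[V_b=b\xi-(n+1)(L+\ga)+\ga\otimes\ga+1,\]
a virtual bundle of rank $-2e$. By Atiyah duality,
\[X_c=\Gamma\big((\RP^c,\mathrm{pt})\times G_c;\ b\xi-(n-c)(L+\ga)\big),\]
and the inclusions $X_c\to X_{c+8}$ are the Gysin maps. Since $z^b$ restricts to $u^b=0$ on $\mathrm{pt}\times G$, it lies in the direct summand $\pi_0X_n$ of $\pi^{b\xi}(\RP^n\times G)$.

On $\RP^{c-1}$, the bundle $V_b$ is stably an odd multiple of $L$. So the cells pair up into copies of the Moore spectrum $S/2$. More precisely, $X_c$ has a filtration of length at most $3c$, whose layers are wedges of spectra $\Si^{-w}S/2$ with $2e-3c\leq w\leq2e$. The quotient $X_n/X_c$ is also built from Moore spectra, and its cells have dimension at least $c-2e$.

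Write $\widehat Z$ for the $K(1)$-localization of $Z$ at $2$. We use the $v_1$-banded vanishing line of the Moore spectrum. It originates in \cite{Mah}, and the form we need is proved by Burklund, Hahn and Senger \cite[Sections 13--15]{BHS}. There are constants $r_0,C_B$ such that for $w\geq C_B$:
\begin{itemize}
\item[(B1)] no non-zero Adams differential for $S/2$ of length greater than $r_0$ has its target in stem $w$ and filtration $\geq w/5+C_B$;
\item[(B2)] for $w/5+C_B\leq s\leq w/2-C_B$, the classes of filtration at least $s$ in $\pi_w(S/2)$ map isomorphically onto $\pi_w\widehat{S/2}$.
\end{itemize}

\begin{lemma}\label{lem:detect}
There is an absolute constant $\varepsilon_1>0$ with the following property. If $e$ is large and $c\leq\varepsilon_1e$, then $\pi_0X_c\to\pi_0\widehat X_c$ is injective on classes of filtration at least $e/2$.
\end{lemma}
\begin{proof}
In the range of (B2), the map $\pi_w(I^s\wedge S/2)\to\pi_w\widehat{S/2}$ is onto. Its kernel maps to zero in $\pi_w(S/2)$, so by (B1) and convergence it is annihilated by $\tau^{r_0}$. For small $\varepsilon_1$, this applies whenever $2e-3c\leq w\leq2e+1$ and $e/2-3r_0c-1\leq s\leq e/2$.

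Let $Z'\to Z\to Z''$ be a step of the filtration of $X_c$, with $Z''$ a layer. Suppose that $\theta\in\pi_0(I^s\wedge Z)$ vanishes in $\widehat Z$. Then $\tau^{r_0}\theta$ lifts to a class $\theta'\in\pi_0(I^{s-r_0}\wedge Z')$. The image of $\theta'$ in $\widehat Z'$ is the boundary of a class in $\pi_1\widehat Z''$. By surjectivity we can change $\theta'$ by a boundary so that this image is zero. Start with $s=\lfloor e/2\rfloor$ and repeat this step. After at most $3c$ steps we find that $\theta$ vanishes in $\pi_0X_c$.
\end{proof}

For finite $2$-torsion $Z$, the spectrum $\widehat Z$ is the fibre of $\psi^3-1$ on $KO\wedge Z$, see \cite{Bou}. We compute it only up to errors that disappear after enlarging $c$ linearly. Call a direct system of groups $(A_c)$ \emph{negligible} if, for some absolute constant $C$, the map $A_c\to A_{Cc}$ is zero for all $c\geq\sqrt e$. Negligible systems are closed under subobjects, quotients and extensions. We write $\approx$ for isomorphism modulo negligible systems.

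We recall the $KO$-theory of stunted projective spaces. For odd $k$,
\begin{equation}\label{eq:stunted}
KO\wedge(\RP^{c-1})^{kL}\simeq\Si^{4i-1}KO/2^{c/2},\qquad\text{with $i=0$ if $k\equiv-1\bmod8$.}
\end{equation}
The inclusions correspond to the maps of Moore spectra of degree $16$ on the bottom cell and $1$ on the top cell. Indeed, the $\Z/2$-equivariant $KO$-spectrum of a point with twist $kL$ is a copy of $KO$ or $\Si^4KO$, on which $L$ acts by $-1$. The left hand side is the fibre of $\eu(cL)$ on it, and $\eu(cL)$ acts by $2^{c/2}$. Consequently
\begin{equation}\label{eq:table}
\pi_j(KO/2^{c/2})\approx
\begin{cases}\Z/2^{c/2}&j\equiv0,4\bmod8,\\ \Z/2&j\equiv2,3\bmod 8,\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Even exponents}
Let $y=\ga-1-\si$, a virtual representation of $O(2)$. It restricts to $H+H^{-1}-2$ on $SO(2)$, and its character vanishes on reflections. Put
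\[A_c=\big(2^{-c/2}\Z/\Z\big)\otimes\Z[y]/y^{c/2}.\]
The transition maps $A_c\to A_{c+8}$ are multiplication by $y^4$, and they are injective.

\begin{proposition}\label{prop:even}
Let $b$ be even. Then $A_c$ is naturally a quotient of $K_0X_c$, and the Hurewicz map induces $\pi_0\widehat X_c\approx\ker(\psi^3-1:A_c\to A_c)$. On $A_n$ we have
\[\psi^3f(y)=(y+1)^{-b}f\big(y(y+3)^2\big),\]
and $z^b$ maps to $(y+4)^{b/2}/2^{d+1}$. Multiplication by $z^2$ corresponds to multiplication by $y+4$.
\end{proposition}
\begin{proof}
We first compute $K^*(G_c)$. The space $G_c$ is the quotient of the quadric $Q\subset\CP^c$ by conjugation, and $\CP^c\setminus Q$ retracts equivariantly onto $\RP^c$. The normal bundle of $Q$ extends to $\CP^c$, and its restriction to $\RP^c$ is equivariantly $1+\si$. Choose a real base point. In Borel equivariant K-theory we get a long exact sequence relating $K^*(G_c)$ to the twisted groups of $(\CP^c,\mathrm{pt})$ and $(\RP^c,\mathrm{pt})$.

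Non-equivariantly, the first of these groups is $\Z[H]/(1-H)^c$, and $1\in K(Q)$ maps to $1+H$. Conjugation is semilinear and fixes $1+H$, so it acts by $f(H)\mapsto Hf(H^{-1})$. It swaps the $\Z[y]$-basis $1,H$. So the module is free over $\Z[\Z/2]$, and the Borel group is $(1+H)\Z[y]/y^{c/2}$, in even degree.

The second Borel group is $\widetilde K(\RP^c)\otimes K^\si(B\Z/2)$, in odd degree. It is finite. On it $\si$ acts by $-1$, so $y$ acts by zero. Its classes extend to $\RP^{c+8}$.

It follows that $K^1(G_c)=0$, and that $K^0(G_c)$ modulo torsion is $\Z[y]/y^{c/2}$. The Gysin map to $G_{c+8}$ multiplies by $\eu(8\ga)=y^4$ and kills the torsion. The Thom isomorphism and the K\"unneth formula now give $K_1X_c\approx0$ and $K_0X_c\approx A_c$. Here $1-L\in\widetilde K(\RP^c)$ corresponds to $2^{-c/2}$.

Next we pass to $KO$. Let $b_0\in\{0,2\}$ be the residue of $b$ modulo $4$. The twist of $X_c$ differs from $b_0\ga$ by a spin bundle of rank divisible by $8$. So the real classes $\eu(b_0\ga)y^j$, for $0\leq j<(c-b_0)/2$, define a map
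\[\bigvee_jKO/2^{c/2}\to KO\wedge X_c,\]
where we used \eqref{eq:stunted} with $k\equiv-1$. These maps are compatible with the transitions. By the previous paragraph, their cofibres have negligible homotopy after complexification. The kernel of complexification consists of multiples of $\eta$, and $\eta^3=0$ in $KO$. So the cofibres themselves have negligible homotopy. Thus $KO_0X_c\approx A_c$ and $KO_1X_c\approx0$, which gives the claim on $\pi_0\widehat X_c$.

Finally, the Euler class of $\xi\otimes\C$ is $1-L\ga+\si$. It becomes $y+4$ for $L=-1$ and $\si=1$, and it becomes $-y$ for $L=\si=1$. This gives the last two claims. The substitution $y\mapsto\psi^3y=y(y+3)^2$ takes $y+4$ to $(y+4)(y+1)^2$. The factor $(y+1)^{-b}$ is then forced by the invariance of the universal Euler class.
\end{proof}

\subsection{Odd exponents}
The sharp bound needs the odd exponent $b+1$. We compare it with $b+2$.

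\begin{lemma}\label{lem:odd}
Let $b$ be even, with $\nu(n-b/2)\leq\sqrt e$. Let $Y_c$ be the fibre of multiplication by $z$, as a map $X_c(b+1)\to X_c(b+2)$. Then the system $2\cdot\pi_0\widehat Y_c$ is negligible.
\end{lemma}
\begin{proof}
The spectrum $Y_c$ is the Thom spectrum of $V_{b+1}$ over the circle bundle $S(\xi)$. There $\xi=1+\si$, so with $\si'=L\otimes\si$ we get
\[V_{b+1}=(b+4)+(b+3)\si-(n+1)\si'-2(n+1)\,\si\otimes\si'.\]
The space $S(\xi)$ is a quotient of a $(c-2)$-connected manifold of dimension less than $3c$ by a free action of $\Z/2\times\Z/2$, with characters $\si,\si'$. By obstruction theory, the spaces $S(\xi)$ and $\RP^{c-1}\times\RP^{c-1}$ map to each other after enlarging $c$ by a constant factor. The composites are homotopic to the transitions. So we may replace the base by $\RP^{c-1}\times\RP^{c-1}$.

The bundle $2(\si\otimes\si'-\si-\si')$ is spin. By \eqref{eq:stunted}, $KO\wedge Y_c$ is therefore an even suspension of $KO\wedge S/2^{c/2}\wedge S/2^{c/2}$. Pinch the last factor to its top cell. The fibre of this map has negligible homotopy, since its transitions are divisible by $16$. So $KO_*Y_c$ is $\approx$ the homotopy of an odd suspension of $KO/2^{c/2}$. By \eqref{eq:table}, the pair $(KO_0Y_c,KO_1Y_c)$ is $\approx$ one of
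\[(0,0),\qquad(0,\Z/2),\qquad(0,\Z/2^{c/2}),\qquad(\Z/2,\Z/2^{c/2}).\]

It remains to show that $\psi^3-1$ has negligible cokernel on $\Z/2^{c/2}$ in the last two cases. The scalar by which $\psi^3$ acts can be read off in $K_1Y_c$. For odd $k$, the only K-homology of $(\RP^{c-1})^{kL}$ is the cyclic group $K_{-1}$, on which $\psi^3=1$ and $L=-1$. So $\si\otimes\si'$ acts trivially on the K\"unneth Tor term, and so does its cannibalistic class. We may thus replace it by the trivial line in $V_{b+1}$. The total suspension is then $b+2-2n$, and $\psi^3$ acts on $K_1Y_c$ by $3^{\pm(n-b/2)}$. Since $\nu(3^{n-b/2}-1)\leq\sqrt e+2$, the cokernel is negligible.
\end{proof}

\begin{theorem}\label{thm:vanish}
There are absolute constants $C_0,e_0$ with the following property. Let $b$ be even, $e\geq e_0$ and $2^e\leq8n$. Assume {\rm(a)} or {\rm(b)} of Theorem \ref{thm:filt}.
\begin{enumerate}
\item If $b\geq n+\beta(n)$, then $z^b=0$.
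\item If $b=n+\beta(n)-2$, and both $\nu(b+2)$ and $\nu(n-b/2)$ are at most $\sqrt e$, then $z^{b+1}=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:filt} with an absolute constant $\varepsilon$, to be fixed below, and put $c=8D$. By (V) for $X_n/X_c$, the class $z^b$ lifts to $\theta\in\pi_0X_c(b)$ of filtration at least $e-3D-1\geq e/2$. We show that $\theta$ in case (1), and $z\theta$ in case (2), vanishes $K(1)$-locally in $X_{Cc}$. Here $C$ is an absolute constant that does not depend on $\varepsilon$. Choosing $\varepsilon$ with $9C\varepsilon\leq\varepsilon_1$, we then conclude by Lemma \ref{lem:detect}.

The ring $\Z[H]/(1-H)^n$ is free over $\Z[y]/y^d$, and $y+4=H^{-1}(1+H)^2$. So Lemma \ref{lem:beta} shows that, for even $B\geq n+\beta(n)$, the element $(y+4)^{B/2}/2^{d+1}$ is zero in $A_n$. As $A_c\to A_n$ is injective, (1) follows from Proposition \ref{prop:even}.

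In case (2), the image of $\theta$ in $A_n$ is annihilated by $y+4$. It therefore equals $\rho\kappa$, where
\[\kappa=\sum_{i<d}(-4)^iy^{d-1-i}\]
and $\rho$ is its coefficient of $y^{d-1}$. Writing $\beta=\beta(n)$, we have
\[\rho=2^{\beta-d-1}\binom{d-1+\beta/2}{\beta/2}\in\mathbb Q/\Z.\]
This binomial coefficient has the same valuation as $\binom{n+\beta-1}{\beta}$. By the maximality of $\beta$ and \eqref{eq:step},
\[\beta+1+\nu\binom{n+\beta-1}{\beta}+\nu(b+2)\geq d+1.\]
So the order of $\rho$ divides $2^{\nu(b+2)+1}$.

In $(\Z/2^d)[[y]]$ we have $(y+4)\kappa=y^d$, and $y+4$ is not a zero divisor. Substituting $y\mapsto y(y+3)^2$ gives
\[\psi^3\kappa=(y+3)^n(y+1)^{-b-2}\kappa.\]
Modulo $y^d$, the variable $y$ acts on $\kappa$ by $-4$. So $\psi^3\kappa=3^{-b-2}\kappa$, and $\nu(3^{b+2}-1)=\nu(b+2)+2$. Hence $(\rho/2)\kappa$, for either choice of the half, is fixed by $\psi^3$. It is also annihilated by $y+4$, and it lies in $A_c$ because $\nu(b+2)\leq\sqrt e$.

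In the rest of the argument, each step may multiply $c$ by an absolute constant. By Proposition \ref{prop:even}, $(\rho/2)\kappa$ is the image of a class $\theta'\in\pi_0\widehat X_c(b)$, with $\theta=2\theta'$ and $z^2\theta'=0$. So $z\theta'$ comes from $\pi_0\widehat Y_c$. By Lemma \ref{lem:odd}, $z\theta=2z\theta'$ is zero in $\pi_0\widehat X_c(b+1)$.
\end{proof}

\section{The Morin and fold numbers}\label{sec:final}

If $e$ is large and $2^e\leq8n$, then $l=b-n-1=d-e-2$ is in the range of Proposition \ref{prop:euler}. So whenever Theorem \ref{thm:vanish} applies, Propositions \ref{prop:euler} and \ref{prop:formal} produce a Morin map and a fold map. In its case (2) they have codimensions $\beta(n)-2$ and $\beta(n)-1$, which are the bounds of Theorem \ref{thm:lower}. Note also that for $8\mid n$, the number $b=n+\beta(n)-2$ is even and satisfies $2^e\leq8n$, by Lemma \ref{lem:beta}.

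\begin{theorem}\label{thm:exact}
Suppose that $n$ has no two adjacent binary digits equal to $1$, and that $p=\nu(n)\geq3$. Then
\[\alpha(\RP^n,\Si^2)\geq n/2-i(p)-2,\qquad \alpha(\RP^n,A_2)\geq n/2-i(p)-1.\]
There is an absolute constant $p_0$ such that both are equalities for $p\geq p_0$.
\end{theorem}
\begin{proof}
The inequalities follow from Theorem \ref{thm:lower} and Example \ref{ex:family}. Let $p$ be large, and put $i=i(p)$ and $b=n+\beta(n)-2=3d-i-2$. Then $e=i+1$. We check the hypotheses of Theorem \ref{thm:vanish}(2).

For $d-e\leq k<d$ we have $n-e\leq b-k<n$. So $k$ and $b-k$ both have the digit $1$ in every position from $\lceil\log_2e\rceil$ to $p-2$. Hence
\[\nu\binom bk\geq p-1-\lceil\log_2e\rceil\geq e-\sqrt e.\]
For $d\leq k\leq d+e+1$, both $k$ and $b-k$ have the digit $1$ in position $p-1$, so $\binom bk$ is even. This proves (b). Finally, $\nu(b+2)=\nu(i)$ and $\nu(n-b/2)=\nu(i/2+1)$ are at most $\log_2p\leq\sqrt e$.
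\end{proof}

\begin{theorem}\label{thm:all}
There is an absolute constant $C$ such that for every $n$
\[\beta(n)-2\leq\alpha(\RP^n,\Si^2)\leq\beta(n+C)+2C.\]
The lower bound is attained for all multiples $n$ of $8$ outside a set of density zero. The same statements hold for $\alpha(\RP^n,A_2)-1$.
\end{theorem}
\begin{proof}
The lower bounds are Theorem \ref{thm:lower}. For the upper bound take an integer $C\geq2C_0+e_0+8$. Let $n_0$ be the multiple of $8$ with $n\leq n_0\leq n+7$, and let $b$ be the least even number with $b\geq n+C+\beta(n+C)$. By Lemma \ref{lem:beta}, the pair $(n_0,b)$ satisfies (a), as well as $b\geq n_0+\beta(n_0)$ and $2^e\leq8n_0$.

If $e\geq e_0$, Theorem \ref{thm:vanish}(1) gives a Morin map $\RP^{n_0}\to\R^{b-1}$. Its restriction to $\RP^n$ is a Morin map of codimension at most $\beta(n+C)+C$. If $e<e_0$, general position gives
\[\alpha(\RP^n,\Si^2)\leq n/2<b-n+e_0+1\leq\beta(n+C)+2C.\]
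The bound for the fold number follows from Proposition \ref{prop:formal}.

For the statement on density, let $q$ be the least power of $2$ exceeding $(\log_2n)^2$. Outside a set of density zero, $n$ has the following two properties:
\begin{itemize}
\item it has at least $\frac15\log_2n$ pairs of adjacent binary digits equal to $1$;
\item no multiple of $q$ lies within $10\log_2n$ of $n/4$, $n/2$, $n$ or $3n/2$.
\end{itemize}
The first gives $P:=\nu\binom{3d}{d}\geq\frac15\log_2n$. By the second and Kummer's theorem,
\[\nu\binom{j+k}{k}=P+O(\log\log n)\qquad\text{if }|k-d|\leq4\log_2n\text{ and }|j-n|\leq4\log_2n.\]
Hence $b=n+\beta(n)-2$ has $e=P+O(\log\log n)$, and (b) holds for large $n$. Also $\nu(b+2)$ and $\nu(n-b/2)$ are less than $\log_2q\leq\sqrt e$. So Theorem \ref{thm:vanish}(2) applies when $8\mid n$.
\end{proof}

\begin{remark}
Since $n+\beta(n)$ is non-decreasing and at most $3n/2$, the two bounds of Theorem \ref{thm:all} differ by a bounded amount on average. The lower bound is not attained for every $n$. For example $\beta(20)-2=6$, while \eqref{eq:FM} gives $8$. In Theorem \ref{thm:exact}, the lower bound agrees with \eqref{eq:FM} for $p=3$ and is larger for every $p\geq4$. We do not know whether one can take $p_0=3$.
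\end{remark}

\end{document}
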